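\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[textwidth=35pc,textheight=50pc]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dsub}{d_{\mathrm{sub}}}
\newcommand{\dm}{d_{\mathrm{m}}}
\newcommand{\bigo}{\mathrm{O}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\Large\bf A Short Proof of the Graphon Limit for\\ Co-evolving Vertex and Edge Dynamics}
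\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider a voter model on a dense graph with $n$ vertices, whose edges appear and disappear at rates determined by the colours of their endpoints. Athreya, den Hollander and R\"ollin showed that this process has a coloured graphon limit, in which a Fisher-Wright diffusion is coupled to a flow of graphons. We give a short proof of their theorem under the same hypotheses. The main step is one application of Dynkin's formula to a linear function of the colours. It shows that neighbourhoods contain the two colours in the global proportions, up to a mean error of order $n^{-1/2}$. This replaces both the coalescing random walks and the generator expansion for coloured subgraph densities in the original proof.
\end{abstract}


\section{Introduction and main results}
\label{sec:intro}

In a co-evolving network, the states of the vertices change according to the edges around them, and the edges change according to the states of the vertices. This feedback interferes with the usual way of studying a voter model, which is to trace opinions backwards in time. The edges along which an opinion has travelled now depend on the opinions themselves, so the ancestral lines are no longer random walks in an independent environment.

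\citet{AdHR25} overcame this difficulty for a natural model on dense graphs, and identified its limit as a Markov process of coloured graphons. In this paper we prove their theorem by an argument that runs forwards in time. It rests on two facts: the drift of the colours is \emph{linear} in the colours, and each edge changes at a \emph{bounded} rate. No independence between edges and colours is needed.

Section~\ref{sec:background} reviews related work, Section~\ref{sec:model} defines the process and Section~\ref{sec:results} states the theorems. Section~\ref{sec:discussion} explains the proof and compares it with the original one.


\subsection{Background and earlier work}
\label{sec:background}

\paragraph{Earlier work for static graphs.}
For the classical voter model we refer to \citet{HL75}. \citet{CCC16} studied the colour density on large finite graphs as a martingale. They reduced its convergence to the Fisher-Wright diffusion to a mean-field condition on the density of discordant edges, which they verified by duality. \citet{MT95} and \citet{CDP00} derived scaling limits on lattices from the martingale decomposition of linear functions of the configuration.

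\paragraph{Earlier work for co-evolving graphs.}
Voter models with opinion-dependent rewiring were explored through simulation and approximation by \citet{HN06} and \citet{D12}, and were analysed rigorously on dense graphs by \citet{BS17}. \citet{BBdHM24,BBdHM26} proved laws of large numbers for opinion and infection models on dense dynamic graphs, treating two-way feedback by comparison with a process that has one-way feedback only. In the model of \citet{AdHR25} the vertices are faster than the edges by a factor of order $n$, and the limit remains random. Their proof projects the process onto the subspace to which it collapses, as in their work on the Moran model \citep{AdHR24}. We know of no other proof of their theorem. For graph limits in general see \citet{L12}, and for limits of coloured graphs see also \citet{JLMSS26}.


\subsection{Model: Voter dynamics with switching edges}
\label{sec:model}

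A coloured graph $G$ on $[n]=\{1,\dots,n\}$ consists of edge variables $e(u,v)=e(v,u)\in\{0,1\}$, with $e(u,u)=0$, and colours $c(u)\in\{0,1\}$. Fix $\eta,\rho>0$ and $s_{\mathrm c,0},s_{\mathrm c,1},s_{\mathrm d,0},s_{\mathrm d,1}\geq0$. The Markov chain $G^n=(G^n_t)_{t\geq0}$ starts from a given coloured graph $G^n_0$ on $[n]$ and makes two kinds of transitions:
\begin{itemize}
\item \textbf{Colour flips.} The colour of $u$ flips at rate $\eta\sum_v e(u,v)\,|c(u)-c(v)|$.
\item \textbf{Edge switches.} For each pair $\{u,v\}$ of distinct vertices, $e(u,v)$ switches from $i$ to $1-i$ at rate $\rho s_{\mathrm c,i}$ if $c(u)=c(v)$, and at rate $\rho s_{\mathrm d,i}$ otherwise.
\end{itemize}
The second rate equals $\lambda_i(c(u),c(v))$, where
\[
\lambda_i(y,z)=\rho s_{\mathrm c,i}\,[yz+(1-y)(1-z)]+\rho s_{\mathrm d,i}\,[y(1-z)+(1-y)z],\qquad y,z\in[0,1].
\]
Throughout the paper we write
\[
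a(q)=\lambda_0(q,q),\qquad b(q)=\lambda_0(q,q)+\lambda_1(q,q),\qquad
\gamma=\rho\max\{s_{\mathrm c,0},s_{\mathrm c,1},s_{\mathrm d,0},s_{\mathrm d,1}\}.
\]


\subsection{Main results}
\label{sec:results}

Let $\cW$ be the set of \emph{coloured graphons} $(\kappa,c)$: here $\kappa\colon[0,1]^2\to[0,1]$ is measurable and symmetric, and $c\colon[0,1]\to[0,1]$ is measurable. For a number $q\in[0,1]$, we write $(\kappa,q)$ for the element with constant colouring $q$, and $\cW_0$ for the set of these elements. Identifying elements with equal coloured subgraph densities gives a metric space $(\tW,\dsub)$ with a subspace $\tW_0$. The metric and the path topology are recalled in Section~\ref{sec:graphons}.

The limit is described by the equations
\begin{equation}\label{eq:sde}
\left\{
\begin{aligned}
\mathrm{d}q_t&=\sqrt{2\eta\,p_t\,q_t(1-q_t)}\dd W_t,\qquad p_t=\textstyle\int_{[0,1]^2}\kappa_t(x,y)\dd x\dd y,\\
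\mathrm{d}\kappa_t(x,y)&=\bigl[a(q_t)-b(q_t)\,\kappa_t(x,y)\bigr]\dd t,\qquad (x,y)\in[0,1]^2,
\end{aligned}
\right.
\end{equation}
where $W$ is a standard Brownian motion and $q_t\in[0,1]$. In the notation of \citet{AdHR25}, $a(q)-b(q)p=\rho V(p,q)$. The two results below are their Theorems~1.1 and~1.2. The first constructs the limit and the second is the main theorem.

\begin{theorem}[The limiting process]\label{thm:limit}
Let $\kappa_0$ be a graphon and let $q_0\in[0,1]$.
\begin{itemize}
\item[(a)] There is a pathwise unique strong solution of \eqref{eq:sde} starting from $(\kappa_0,q_0)$.
\item[(b)] If $\kappa_0$ is replaced by an equivalent graphon, while $q_0$ and $W$ are kept, then the class of $(\kappa_t,q_t)$ in $\tW$ is unchanged for all $t\geq0$.
\item[(c)] Both $(\kappa_t,q_t)_{t\geq0}$ in $\cW_0$ and its image in $\tW_0$ are Markov processes.
\end{itemize}
\end{theorem}

The connectivity of a graph $G$ on $[n]$ is measured by its smallest density of common neighbours,
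\[
\nu(G)=\min_{u,v\in[n]}\frac1n\sum_{w}e(u,w)\,e(v,w).
\]

\begin{theorem}[Convergence to the limiting process]\label{thm:main}
Assume that, for some $(\kappa',c')\in\cW$,
\begin{equation}\label{eq:hyp}
\lim_{n\to\infty}\dsub\bigl(G^n_0,(\kappa',c')\bigr)=0,\qquad \liminf_{n\to\infty}\nu(G^n_0)>0.
\end{equation}
Let $X_t=(\kappa_t,q_t)$ solve \eqref{eq:sde} with $\kappa_0=\kappa'$ and $q_0=\int_0^1c'(x)\dd x$. Then $G^n$ converges weakly to $X$, as a $\tW$-valued process, in the path topology of convergence in measure. Moreover, $(G^n_{t_1},\dots,G^n_{t_m})$ converges weakly to $(X_{t_1},\dots,X_{t_m})$ for all $t_1,\dots,t_m>0$.
\end{theorem}


\subsection{Discussion and outline}
\label{sec:discussion}

\paragraph{Idea of the proof.}
The colour vector has drift $\eta L_Gc$, where $L_G$ is the Laplacian of the current graph. The heat semigroup of $L_G$ flattens any function in a time of order $1/n$, whereas the graph needs a time of order $1$ to change. We therefore freeze the Laplacian for a short time $h$, and test the colours against a solution of the frozen backward heat equation. The error in the drift is of order $nh$, but it acts only for a time of order $1/n$, so it contributes $\bigo(h)$. This shows that any set of vertices chosen a time $h$ in advance contains the two colours in almost the global proportions (Lemma~\ref{lem:key}).

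Taking common neighbourhoods as the sets, we find that every coloured subgraph density is close to a function of the colour density and an \emph{uncoloured} subgraph density. These are the slow variables. Their evolution is easy to compute, because the first is a martingale and the second is unaffected by colour flips.

\paragraph{Comparison with the original proof.}
Three parts of the proof of \citet{AdHR25} are no longer needed.
\begin{itemize}
\item Their Section~3 and Appendix~A expand the generator on smooth functions of coloured subgraph densities, including terms of order $n$ that cancel after projection. We apply the generator only to linear functions of the colours and to uncoloured densities (Lemma~\ref{lem:gen}).
\item Their Section~4.2 obtains homogenisation by coupling the true ancestral lines to coalescing random walks on a frozen graph, and these to independent uniform vertices. We use the single identity \eqref{eq:key}.
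\item Their Section~2 develops counting lemmas, compactness and convergence criteria for coloured graphons and their paths. We use only the definitions of the two metrics.
\end{itemize}
Apart from elementary probability, the proof relies only on the textbook facts listed in Section~\ref{sec:tools}. It also gives a rate for homogenisation (Proposition~\ref{prop:hom}).

\paragraph{Sources of the ideas.}
From \citet{AdHR25} we keep the comparison with the projection onto $\cW_0$, the restart shortly before the time of interest, and the use of $\nu$ to control mixing. Lemmas~\ref{lem:conn} and~\ref{lem:heat} are versions of their connectivity and mixing lemmas. Testing a voter model against a solution of the heat equation is the Green's function method used by \citet{MT95}. Freezing the slow variable on short intervals is the averaging device of \citet{K68}. The contraction argument in Lemma~\ref{lem:heat} is that of \citet{D56}, and the telescoping in Proposition~\ref{prop:hom} is that of the counting lemma \citep[Chapter~10]{L12}. The diffusion is identified through its quadratic variation, as in \citet{CCC16}. Our contribution is to show that an estimate for linear functions survives the feedback and suffices for the whole theorem.

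\paragraph{Outline.}
Section~\ref{sec:prelim} contains definitions and standard facts, and Section~\ref{sec:gen} contains the generator computation. Theorems~\ref{thm:limit} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}.


\section{Coloured graphons and martingale tools}
\label{sec:prelim}

\subsection{Subgraph densities and path topology}
\label{sec:graphons}

Let $H$ be a coloured graph on $[k]$. Put $\chi_i(y)=y$ if vertex $i$ of $H$ has colour $1$, and $\chi_i(y)=1-y$ otherwise. The density of $H$ in $(\kappa,c)$ is
\[
t_H(\kappa,c)=\int_{[0,1]^k}\prod_{ij\in E(H)}\kappa(x_i,x_j)\prod_{i=1}^k\chi_i(c(x_i))\dd x.
\]
For an uncoloured simple graph $F$, the density $t_F(\kappa)$ is the same integral without the second product. It is the sum of $t_H(\kappa,c)$ over all colourings $H$ of $F$. Two graphons are equivalent when all their densities $t_F$ agree. We always use $H$ for coloured graphs and $F$ for uncoloured ones.

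Given an enumeration $H_1,H_2,\dots$ of the finite coloured graphs, define
\[
\dsub(\xi,\xi')=\sum_{i\geq1}2^{-i}\,|t_{H_i}(\xi)-t_{H_i}(\xi')|,\qquad
\dm(Y,Y')=\int_0^\infty\dsub(Y_t,Y'_t)\,\ee^{-t}\dd t,
\]
for $\xi,\xi'\in\cW$ and for measurable paths $Y,Y'$ in $\tW$. The path topology of convergence in measure, or Meyer-Zheng topology, is the one induced by $\dm$.

A coloured graph $G$ on $[n]$ is identified with the step functions $\kappa^G(x,y)=e(\lceil nx\rceil,\lceil ny\rceil)$ and $c^G(x)=c(\lceil nx\rceil)$. The integrals above then become averages over $(u_1,\dots,u_k)\in[n]^k$. The colour density and the \emph{projection} of $G$ are
\[
q(G)=\frac1n\sum_uc(u),\qquad \cP G=(\kappa^G,q(G))\in\cW_0 .
\]
If $H$ is a colouring of $F$, then on $\cW_0$ we have
\begin{equation}\label{eq:factor}
t_H(\kappa,q)=t_F(\kappa)\prod_{i=1}^k\chi_i(q).
\end{equation}


\subsection{Standard facts}
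\label{sec:tools}

Let $R(G,G')$ be the jump rates of $G^n$, and put
\[
\cA_nf(G)=\sum_{G'}R(G,G')\,[f(G')-f(G)],\qquad
\Gamma_nf(G)=\sum_{G'}R(G,G')\,[f(G')-f(G)]^2 .
\]

\paragraph{Dynkin's formula.}
If $f(t,G)$ is continuously differentiable in $t$, then
\[
M_t=f(t,G^n_t)-f(0,G^n_0)-\int_0^t(\partial_s+\cA_n)f(s,G^n_s)\dd s
\]
is a martingale, and so is $M_t^2-\int_0^t\Gamma_nf(s,G^n_s)\dd s$.

\paragraph{Aldous's criterion.}
Let $\DD$ be the Skorokhod space of c\`adl\`ag paths $[0,\infty)\to[0,1]$. A sequence $Y^n$ is tight in $\DD$ if $\EE[(Y^n_{\tau+\theta}-Y^n_\tau)^2]\leq C\theta$ for all $n$, all $\theta\in[0,1]$ and all bounded stopping times $\tau$. If, in addition, the jumps of $Y^n$ are bounded by constants tending to $0$, then every weak limit point is continuous \citep[Theorems~16.10 and~13.4]{B99}. Convergence in $\DD$ to a continuous path is locally uniform.

\paragraph{Stochastic differential equations.}
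\begin{itemize}
\item[(S1)] Let $\sigma_t(q)$ be a bounded predictable functional of a continuous path $q$, such that $|\sigma_t(q)-\sigma_t(q')|\leq C_T\sup_{s\leq t}|q_s-q'_s|$ whenever $t\leq T$. Then $\mathrm{d}q_t=\sigma_t(q)\dd W_t$ has a pathwise unique strong solution \citep[Theorem~IX.2.1]{RY99}. The same Gr\"onwall argument gives uniqueness for solutions defined up to a stopping time.
\item[(S2)] A continuous martingale with quadratic variation $\int_0^t\sigma_s^2\dd s$, where $\sigma\geq0$, has differential $\sigma_t\dd W_t$ for a Brownian motion $W$ on an extension of the probability space \citep[Theorem~3.4.2]{KS91}.
\item[(S3)] An autonomous equation with continuous coefficients on a compact state space, which has from every starting point a solution that is unique in law, defines a Markov process \citep[Theorems~4.4.2 and~4.4.6]{EK86}.
\end{itemize}


\section{Action of generator on colours and uncoloured densities}
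\label{sec:gen}

For $\varphi,\psi\colon[n]\to\R$, write
\[
\langle\varphi,\psi\rangle=\frac1n\sum_u\varphi(u)\psi(u),\qquad
(L_G\varphi)(u)=\sum_ve(u,v)\,[\varphi(v)-\varphi(u)].
\]
The matrix $L_G$ is symmetric and $L_G1=0$. Let $H_{\mathrm d}$ be a single edge with endpoints of different colours. For an uncoloured graph $F$ on $[k]$, define
\begin{equation}\label{eq:B}
B_F(\kappa,c)=\int_{[0,1]^k}\sum_{ij\in E(F)}\bigl[(1-\kappa_{ij})\lambda_0(c_i,c_j)-\kappa_{ij}\lambda_1(c_i,c_j)\bigr]\prod_{lm\in E(F-ij)}\kappa_{lm}\dd x,
\end{equation}
where $\kappa_{ij}=\kappa(x_i,x_j)$, $c_i=c(x_i)$, and $F-ij$ is $F$ with the edge $ij$ deleted. Inserting a factor $c_l+(1-c_l)$ for each $l\neq i,j$ shows that $B_F$ is a finite linear combination of coloured subgraph densities. On $\cW_0$ it reduces to
\begin{equation}\label{eq:B0}
B_F(\kappa,q)=\sum_{ij\in E(F)}\bigl[a(q)\,t_{F-ij}(\kappa)-b(q)\,t_F(\kappa)\bigr].
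\end{equation}

\begin{lemma}[Drifts and variances]\label{lem:gen}
Let $G$ be a coloured graph on $[n]$.
\begin{itemize}
\item[(a)] For every $\varphi\colon[n]\to\R$, we have $\cA_n\langle\varphi,c\rangle=\eta\langle\varphi,L_Gc\rangle$ and $\Gamma_n\langle\varphi,c\rangle\leq\eta\|\varphi\|_\infty^2$.
\item[(b)] The colour density satisfies $\cA_nq=0$ and $\Gamma_nq=2\eta\,t_{H_{\mathrm d}}$.
\item[(c)] For every $F$, we have $\cA_nt_F=B_F+\bigo(n^{-1})$ and $\Gamma_nt_F=\bigo(n^{-2})$, uniformly in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A flip at $u$ adds $1-2c(u)$ to $c(u)$, and $(1-2c(u))\,|c(u)-c(v)|=c(v)-c(u)$. This gives the drift. Flips occur at total rate at most $\eta n^2$, and each changes $\langle\varphi,c\rangle$ by at most $\|\varphi\|_\infty/n$.

(b) Take $\varphi=1$ in (a). Every flip changes $q$ by $\pm1/n$, and the total flip rate is $2\eta n^2t_{H_{\mathrm d}}(G)$.

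(c) The density $t_F(G)$ is the average of $\prod_{ij\in E(F)}e(u_i,u_j)$ over $[n]^k$, and only edge switches affect it. If $u_1,\dots,u_k$ are distinct, then a switch changes at most one factor, so $\cA_n$ maps this product to the integrand of \eqref{eq:B}. The other tuples form a fraction at most $k^2/n$, and for them both expressions are bounded by $\gamma|E(F)|$ in absolute value. Finally, switches occur at total rate at most $\gamma n^2$, and each changes $t_F$ by at most $2|E(F)|/n^2$.
\end{proof}


\section{Proof of the main results}
\label{sec:proofs}

We construct the limit in Section~\ref{sec:limit}, show that $G^n$ is close to its projection in Section~\ref{sec:hom}, and pass to the limit in Section~\ref{sec:conv}.

\subsection{Proof of Theorem~\ref{thm:limit}}
\label{sec:limit}

\begin{proof}
(a) Given a continuous path $q$ in $[0,1]$, the second equation in \eqref{eq:sde} is linear, with unique solution
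\begin{equation}\label{eq:flow}
\kappa_t=\alpha_{0,t}\,\kappa_0+\int_0^t\alpha_{s,t}\,a(q_s)\dd s,\qquad
\alpha_{s,t}=\exp\Bigl(-\int_s^tb(q_r)\dd r\Bigr).
\end{equation}
Since $0\leq a\leq b$, the second summand lies in $[0,1-\alpha_{0,t}]$, so $\kappa_t$ is a graphon. Its integral $p_t=p_t(q)$ is given by \eqref{eq:flow} with $p_0$ in place of $\kappa_0$. Thus \eqref{eq:sde} reduces to the scalar equation $\mathrm{d}q_t=\sigma_t(q)\dd W_t$, where $\sigma_t(q)=\sqrt{2\eta\,p_t(q)\,q_t(1-q_t)}$.

Consider paths with values in $[\varepsilon,1-\varepsilon]$, and times $s\leq t\leq T$. The polynomial $a$ is either identically zero or positive on $(0,1)$. Hence $\sqrt{a(q_s)}$, like $\sqrt{\alpha_{s,t}}$ and $\sqrt{q_t(1-q_t)}$, is a bounded Lipschitz function of the path on $[0,t]$. So is $\sqrt{p_t(q)}$, because it is the norm of
\[
\Bigl(\sqrt{\alpha_{0,t}\,p_0},\ s\mapsto\sqrt{\alpha_{s,t}\,a(q_s)}\Bigr)\in\R\oplus L^2[0,t].
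\]
We may therefore apply (S1), with the argument of $\sigma$ truncated to $[\varepsilon,1-\varepsilon]$, to get a unique strong solution up to the exit time $\tau_\varepsilon$ from $(\varepsilon,1-\varepsilon)$. These solutions are consistent, and define $q$ up to $\tau=\lim_{\varepsilon\downarrow0}\tau_\varepsilon$, where $\tau=0$ if $q_0\in\{0,1\}$. If $\tau<\infty$, then $q$ has a limit at $\tau$ because $\sigma$ is bounded, and this limit is $0$ or $1$. Keeping $q$ constant after $\tau$ gives a solution. No other continuation is possible, since a martingale with values in $[0,1]$ cannot leave $0$ or $1$.

(b) The scalar equation involves $\kappa_0$ only through $p_0$. By \eqref{eq:flow}, $\kappa_t=\alpha\kappa_0+\beta$ with numbers $\alpha,\beta$ determined by $q$, and
\begin{equation}\label{eq:expand}
t_F(\alpha\kappa_0+\beta)=\sum_{F'}\alpha^{|E(F')|}\beta^{|E(F)|-|E(F')|}\,t_{F'}(\kappa_0),
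\end{equation}
where $F'$ runs over the spanning subgraphs of $F$. Now use \eqref{eq:factor}.

(c) The pair $(p,q)$ solves the autonomous equation on $[0,1]^2$ obtained by taking $\kappa_0$ constant in \eqref{eq:sde}. It is Markov by (a) and (S3). Restarted at time $s$, formula \eqref{eq:flow} expresses $\kappa_{s+t}$ in terms of $\kappa_s$ and $(q_{s+r})_{r\geq0}$, and the law of this path given the past depends only on $(p_s,q_s)$. Hence $(\kappa,q)$ is Markov. The same holds for its class, by \eqref{eq:expand} and because the class of $(\kappa_s,q_s)$ determines $q_s$ and all $t_F(\kappa_s)$, including $p_s$.
\end{proof}


\subsection{Homogenisation of the colours}
\label{sec:hom}

Write $e_t$ and $c_t$ for the edge variables and colours of $G^n_t$. Give the pairs of vertices independent Poisson clocks of rate $\gamma$. We may construct $G^n$ so that a pair switches only when its clock rings, and then with probability equal to its current switching rate divided by $\gamma$. In particular, from any initial state,
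\begin{equation}\label{eq:slow}
\EE\,|e_t(u,v)-e_s(u,v)|\leq\gamma\,|t-s|.
\end{equation}
The clocks are all that we use about the edge dynamics in this section.

\begin{lemma}[Common neighbours persist]\label{lem:conn}
Let $\nu(G^n_0)\geq\nu_0>0$ and $T>0$, and put $\delta=\frac12\nu_0\ee^{-2\gamma T}$. Then $\PP(\nu(G^n_t)<\delta)\leq n^2\ee^{-\delta n/4}$ for all $t\leq T$.
\end{lemma}

\begin{proof}
Fix $u,v\in[n]$, possibly equal. Count the initial common neighbours $w$ for which the clocks of $\{u,w\}$ and $\{v,w\}$ do not ring in $[0,T]$. The count is binomial with mean $\mu\geq2\delta n$. By Chernoff's bound, it is below $\delta n$ with probability at most $\ee^{-\mu/8}\leq\ee^{-\delta n/4}$. Sum over $u$ and $v$.
\end{proof}

\begin{lemma}[Decay of the heat semigroup]\label{lem:heat}
If $\nu(G)\geq\delta$ and $\langle\varphi,1\rangle=0$, then $\|\ee^{tL_G}\varphi\|_\infty\leq\ee^{-\delta nt}\osc(\varphi)$ for all $t\geq0$, where $\osc(\varphi)=\max\varphi-\min\varphi$.
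\end{lemma}

\begin{proof}
The matrix $Q=I+L_G/n$ is stochastic. For any $\psi$, the terms belonging to common neighbours of $u$ and $v$ cancel in $Q\psi(u)-Q\psi(v)$. What remains of the two rows has equal mass, at most $1-\delta$. Thus $\osc(Q\psi)\leq(1-\delta)\osc(\psi)$, and the series $\ee^{tL_G}=\ee^{-nt}\sum_{j\geq0}(ntQ)^j/j!$ gives $\osc(\ee^{tL_G}\varphi)\leq\ee^{-\delta nt}\osc(\varphi)$. Since $\ee^{tL_G}\varphi$ has mean zero, its oscillation bounds its supremum norm.
\end{proof}

The next lemma is the main step. For $A\subset[n]$, let
\[
\Delta_A(G)=\frac1n\sum_{u\in A}\bigl(c(u)-q(G)\bigr)
\]
be the excess of colour $1$ in $A$.

\begin{lemma}[Colours in a fixed set]\label{lem:key}
Start the chain from a coloured graph $G$ with $\nu(G)\geq\delta>0$. Then, for all $A\subset[n]$ and $h>0$,
\[
\EE\,|\Delta_A(G^n_h)|\leq\ee^{-\eta\delta nh}+\frac{\gamma h}{\delta}+\frac1{\sqrt{2\delta n}}.
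\]
\end{lemma}

\begin{proof}
For $0\leq s\leq h$, define the deterministic function $\varphi_s=\ee^{\eta(h-s)L_G}(1_A-|A|/n)$. Then $\Delta_A(G^n_h)=\langle\varphi_h,c_h\rangle$, and Lemma~\ref{lem:heat} gives $\|\varphi_s\|_\infty\leq\ee^{-\eta\delta n(h-s)}$. Since $\partial_s\varphi_s=-\eta L_G\varphi_s$ and $L_G$ is symmetric, Dynkin's formula and Lemma~\ref{lem:gen}(a) yield
\begin{equation}\label{eq:key}
\Delta_A(G^n_h)=\langle\varphi_0,c_0\rangle+\eta\int_0^h\bigl\langle\varphi_s,(L_{G^n_s}-L_G)\,c_s\bigr\rangle\dd s+M_h .
\end{equation}
The first term is at most $\ee^{-\eta\delta nh}$ in absolute value. For the second term, whatever the colours $c_s$ are,
\[
\bigl|\bigl\langle\varphi_s,(L_{G^n_s}-L_G)\,c_s\bigr\rangle\bigr|\leq\|\varphi_s\|_\infty\,\frac1n\sum_{u,v}|e_s(u,v)-e_0(u,v)|.
\]
By \eqref{eq:slow}, the mean absolute value of the second term is therefore at most
\[
\eta n\gamma h\int_0^h\ee^{-\eta\delta n(h-s)}\dd s\leq\frac{\gamma h}{\delta}.
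\]
For the third term, Lemma~\ref{lem:gen}(a) gives $\EE[M_h^2]\leq\eta\int_0^h\|\varphi_s\|_\infty^2\dd s\leq1/(2\delta n)$.
\end{proof}

\begin{proposition}[Homogenisation]\label{prop:hom}
Assume that $\liminf_{n\to\infty}\nu(G^n_0)>0$. For every coloured graph $H$ and every $T>0$,
\[
\sup_{n^{-1/2}\leq t\leq T}\EE\,\bigl|t_H(G^n_t)-t_H(\cP G^n_t)\bigr|=\bigo(n^{-1/2}).
\]
\end{proposition}

\begin{proof}
Let $H$ have vertex set $[k]$. For $S\subset[n]$, let $N_t(S)$ be the set of vertices adjacent in $G^n_t$ to every vertex of $S$, with $N_t(\emptyset)=[n]$. We pass from
\[
t_H(G^n_t)=\frac1{n^k}\sum_{u_1,\dots,u_k}\ \prod_{ij\in E(H)}e_t(u_i,u_j)\prod_{i=1}^k\chi_i(c_t(u_i))
\]
to $t_H(\cP G^n_t)$ by replacing $c_t(u_i)$ with $q(G^n_t)$ for one $i$ at a time. In the $i$-th difference, the factors that involve $u_i$ are $\pm(c_t(u_i)-q(G^n_t))$ and the indicator of $u_i\in N_t(S_i)$, where $S_i=\{u_j\colon ij\in E(H)\}$. All other factors lie in $[0,1]$. Summing over $u_i$ first, we get
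\[
\bigl|t_H(G^n_t)-t_H(\cP G^n_t)\bigr|\leq\sum_{i=1}^k\frac1{n^{k-1}}\sum_{(u_j)_{j\neq i}}\bigl|\Delta_{N_t(S_i)}(G^n_t)\bigr|.
\]
So it suffices to bound $\EE|\Delta_{N_t(S)}(G^n_t)|$ uniformly over deterministic sets $S$ with $|S|\leq k$.

Put $h=n^{-1/2}$ and $A=N_{t-h}(S)$. By \eqref{eq:slow}, a given vertex lies in exactly one of $N_t(S)$ and $A$ with probability at most $k\gamma h$. The set $A$ is determined by $G^n_{t-h}$, so the Markov property at time $t-h$ lets us apply Lemma~\ref{lem:key} to it on the event $\{\nu(G^n_{t-h})\geq\delta\}$. Off this event we use $|\Delta_A|\leq1$. Choose $0<\nu_0<\liminf_n\nu(G^n_0)$ and take $\delta$ from Lemma~\ref{lem:conn}. For large $n$ we obtain
\[
\EE\,\bigl|\Delta_{N_t(S)}(G^n_t)\bigr|\leq k\gamma h+\ee^{-\eta\delta nh}+\frac{\gamma h}\delta+\frac1{\sqrt{2\delta n}}+n^2\ee^{-\delta n/4}=\bigo(n^{-1/2}).\qedhere
\]
\end{proof}


\subsection{Proof of Theorem~\ref{thm:main}}
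\label{sec:conv}

Assume \eqref{eq:hyp}. Since densities are bounded, Proposition~\ref{prop:hom} implies that
\begin{equation}\label{eq:replace}
\lim_{n\to\infty}\EE\int_0^t\bigl|g(G^n_s)-g(\cP G^n_s)\bigr|\dd s=0,\qquad t\geq0,
\end{equation}
for every finite linear combination $g$ of coloured subgraph densities. Put $q^n_t=q(G^n_t)$ and $z^n_F(t)=t_F(G^n_t)$. We regard $Z^n=(q^n,(z^n_F)_F)$ as a random element of a countable product of copies of $\DD$, which is a Polish space.

\begin{lemma}[Convergence of the slow variables]\label{lem:slowvar}
The sequence $Z^n$ converges weakly to $(q_t,(t_F(\kappa_t))_F)_{t\geq0}$, where $(\kappa_t,q_t)$ is as in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
\textbf{Step 1 (Tightness).}
By Lemma~\ref{lem:gen}, $\cA_nf$ and $\Gamma_nf$ are bounded uniformly in $n$ when $f=q$ or $f=t_F$. Dynkin's formula and optional stopping then show that each coordinate of $Z^n$ satisfies Aldous's criterion, and its jumps are $\bigo(n^{-1})$. Hence $Z^n$ is tight, and any weak limit point $Z=(q,(z_F)_F)$ has continuous coordinates. By \eqref{eq:hyp}, $q_0=\int_0^1c'(x)\dd x$ and $z_F(0)=t_F(\kappa')$. Write $p$ for the coordinate $z_F$ in which $F$ is a single edge.

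\medskip\noindent\textbf{Step 2 (Equations for a limit point).}
For fixed $t$, the functionals
\begin{align*}
\Phi^F_t(Z)&=z_F(t)-z_F(0)-\int_0^t\sum_{ij\in E(F)}\bigl[a(q_s)\,z_{F-ij}(s)-b(q_s)\,z_F(s)\bigr]\dd s,\\
\Psi_t(Z)&=q_t^2-2\eta\int_0^tp_s\,q_s(1-q_s)\dd s
\end{align*}
are bounded, and are continuous at every point with continuous coordinates. Evaluated at $Z^n$, the two integrands are $B_F(\cP G^n_s)$ and $t_{H_{\mathrm d}}(\cP G^n_s)$, by \eqref{eq:B0} and \eqref{eq:factor}. By \eqref{eq:replace}, removing $\cP$ changes the integrals by amounts that tend to $0$ in $L^1$.

Dynkin's formula and Lemma~\ref{lem:gen}(c) now give $\EE|\Phi^F_t(Z^n)|\to0$. Hence $\Phi^F_t(Z)=0$ almost surely, and by continuity this holds for all $F$ and $t$ simultaneously.

By Lemma~\ref{lem:gen}(b), both $q^n_t$ and $(q^n_t)^2-2\eta\int_0^tt_{H_{\mathrm d}}(G^n_s)\dd s$ are martingales. Passing to the limit, we get
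\[
\EE\bigl[(q_t-q_s)\,U\bigr]=0,\qquad \EE\bigl[(\Psi_t(Z)-\Psi_s(Z))\,U\bigr]=0
\]
whenever $s<t$ and $U$ is a bounded continuous function of the values of $Z$ at finitely many times in $[0,s]$. So $q$ is a continuous martingale in the filtration of $Z$, with quadratic variation $2\eta\int_0^tp_sq_s(1-q_s)\dd s$.

\medskip\noindent\textbf{Step 3 (Identification).}
Define $\kappa_t$ from this path $q$ by \eqref{eq:flow}, with $\kappa_0=\kappa'$. The product rule gives $\frac{\mathrm d}{\mathrm dt}t_F(\kappa_t)=B_F(\kappa_t,q_t)$. We show that $y_F(t)=z_F(t)-t_F(\kappa_t)$ vanishes, by induction on $|E(F)|$. If this holds for all graphs with fewer edges than $F$, then \eqref{eq:B0} and $\Phi^F_t(Z)=0$ give
\[
y_F(t)=-|E(F)|\int_0^tb(q_s)\,y_F(s)\dd s,
\]
and so $y_F=0$. In particular, $p_t$ is the integral of $\kappa_t$. By Step~2 and (S2), $(\kappa,q)$ solves \eqref{eq:sde} for some Brownian motion. Theorem~\ref{thm:limit}(a) determines its law, and hence the law of every limit point $Z$.
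\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:slowvar} and Skorokhod's representation theorem, we can realise the $Z^n$ and their limit on one probability space so that, almost surely, every coordinate converges locally uniformly. By \eqref{eq:factor}, these coordinates determine the classes of $\cP G^n_t$ and $X_t$, and $t_H(\cP G^n_t)\to t_H(X_t)$ locally uniformly for every $H$. Hence $\dsub(\cP G^n_t,X_t)\to0$ locally uniformly. It follows that $\cP G^n$ converges weakly to $X$, both with respect to $\dm$ and in finite-dimensional distributions.

For the original processes, Proposition~\ref{prop:hom} and dominated convergence give
\[
\EE\,\dsub(G^n_t,\cP G^n_t)\to0\quad\text{for every }t>0,\qquad\text{and hence}\qquad \EE\,\dm(G^n,\cP G^n)\to0 .
\]
Since weak convergence can be tested on bounded Lipschitz functions, both conclusions pass from $\cP G^n$ to $G^n$, the second at positive times.
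\end{proof}


\end{document}
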